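\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{A Short Analysis of Expectation-Maximization\\ for a Weakly Identifiable Gaussian Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Expectation-Maximization (EM) algorithm for a symmetric two-component Gaussian mixture with unknown location and scale, fitted to $n$ standard normal samples. Dwivedi et al.\ proved that in one dimension the location iterates reach an error of nearly $n^{-1/8}$ in about $n^{3/4}$ steps. Their proof uses two surrogate operators, high-order Taylor expansions and two rounds of epoch-based localization. We give a short proof that uses none of these. Stein's identity and Bessel's inequality yield one deterministic inequality for the sample EM operator, valid on its whole domain, and the theorem follows by telescoping. The conclusion is also stronger: with probability $1-\delta$, from every initialization and at every time $t$, the error is $O(t^{-1/6}+(\log(5/\delta)/n)^{1/8})$. A separate short argument treats the multivariate fit with spherical covariance.
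\end{abstract}

\section{Introduction}

A mixture model is \emph{over-specified} when it has more components than the distribution that generated the data. This happens easily, since the true number of components is seldom known. The Fisher information of such a model is degenerate, which slows down both estimation and the algorithms used to compute the estimates. This paper concerns a basic instance in which the slowdown of the EM algorithm~\cite{DLR} is known precisely, and gives a simpler proof of the result.

\subsection{Background and past work}

Chen~\cite{Chen} showed that over-specifying a location mixture can reduce the estimation rate from $n^{-1/2}$ to $n^{-1/4}$. When the scale of a Gaussian mixture is also unknown, the model is only \emph{weakly identifiable}, and the rates can be slower still~\cite{HN}.

Finite-sample analyses of EM usually follow Balakrishnan et al.~\cite{BWY} in treating the sample operator as a perturbation of a population operator. For over-specified mixtures with known scale, Dwivedi et al.~\cite{Sing} obtained sharp rates by repeating this comparison over epochs, on smaller and smaller balls. In a second paper~\cite{Sharp} they allowed the scale to be unknown. Their main theorem gives the rate $n^{-1/8}$ in one dimension, up to an arbitrarily small loss in the exponent, and they complement it with a minimax lower bound. They also identified the mechanism: a drift of order $\theta^7$ competes with a sampling error of order $\theta^3/\sqrt n$. Ho et al.~\cite{Inst} later developed localization into a general framework, and Ren et al.~\cite{Ren} designed a faster algorithm for the same model. We know of no proof of the univariate EM theorem other than the original one.

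Several of our ingredients have precedents in models with known scale. Wu and Zhou~\cite[Section~2]{WZ} analyze univariate EM without epochs. They use the monotonicity of the EM map, and they control the sampling error at all parameter values by one Wasserstein distance between laws of squared samples. Our statistic $W$ in~\eqref{eq:W} is a one-sided, fourth-power version of theirs. Luo and Hashemi~\cite{LH} replace localization by a discretized differential inequality in mixed linear regression, and our telescoping step is of the same standard kind. Stein's identity has been applied to EM operators in~\cite{KB,Kwon}, among other papers. The step that we have not seen before is the use of Bessel's inequality to account for the cancellation between the location and scale updates.

\subsection{An illustrative example}
\label{sec:example}

The idea is easiest to see with infinitely many samples. Let $Y\sim\N(0,1)$ and $0<\theta<1$. One step of population EM sends $\theta$ to
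\[
\theta'=\E[Y\tanh(hY)],\qquad\text{where}\quad h=\frac{\theta}{1-\theta^2}.
\]
Put $u=\E\tanh^2(hY)$. Integration by parts gives $\theta'=h(1-u)$, and the Cauchy--Schwarz inequality gives $u\ge(\theta')^2$. Hence
\[
\frac{\theta'}{1-(\theta')^2}\le\frac{\theta'}{1-u}=\frac{\theta}{1-\theta^2},
\]
so that $\theta'\le\theta$. All the progress of EM thus comes from the gap $u-(\theta')^2$ in Cauchy--Schwarz. This gap is the squared $L^2$ distance from $\tanh(hY)$ to the multiples of $Y$. The first nonlinear term of $\tanh$ is cubic, so the gap has order $(h^3)^2$. This explains the contraction factor $1-c\theta^6$, which is obtained in~\cite{Sharp} by checking that Taylor coefficients cancel.

\subsection{Our contributions}

\textbf{Univariate fit:} We turn the computation above into a complete proof of Theorem~1 of~\cite{Sharp}. The only probabilistic inputs are the standard chi-squared, Gaussian and binomial tail bounds. The proof also removes the loss in the exponent, the factors of $\log n$ and the restriction on the initialization.

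\medskip\noindent
\textbf{Multivariate fit:} For $d\ge2$, the Cauchy--Schwarz step can be applied directly to the sample. This gives the rate $(d/n)^{1/4}$ of~\cite[Theorem~2]{Sharp}, again without epochs. The univariate proof does not depend on this part.

\medskip\noindent
\textbf{Notation:} We write $\E_n f(X)=\frac1n\sum_{i=1}^n f(X_i)$ and $x_+=\max\{x,0\}$. The variable $Y$ is always $\N(0,1)$, and $\|\cdot\|$ is the Euclidean norm. The letters $C$, $C_0$, $K$, $\kappa$, $c$ and $c_i$ denote positive universal constants, and $C$ may change from line to line. Given $\delta\in(0,1)$, we set $L=\log(5/\delta)$.

\subsection{EM updates for the symmetric fit}

Let $X_1,\dots,X_n$ be i.i.d.\ $\N(0,I_d)$. The fitted model is
\[
\tfrac12\N(\theta,\sigma^2I_d)+\tfrac12\N(-\theta,\sigma^2I_d),
\]
so the true parameters are $\theta^*=0$ and $\sigma^*=1$. Put $a=\E_n\|X\|^2/d$. The M-step sets $\sigma_t^2=a-\|\theta_t\|^2/d$, and the location evolves by $\theta_{t+1}=M_n(\theta_t)$, where
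\begin{equation}
\label{eq:M}
M_n(\theta)=\E_n\big[X\tanh(h^\top X)\big],
\qquad h=h(\theta)=\frac{\theta}{a-\|\theta\|^2/d}.
\end{equation}
This is the sample EM operator studied in~\cite{Sharp}. Its domain is the set $\|\theta\|^2<da$, on which the fitted variance is positive.

\medskip\noindent
\textbf{Organization:} Section~\ref{sec:main} states the results. Section~\ref{sec:analysis} states the two lemmas behind the univariate theorem, and Section~\ref{sec:discussion} contains closing remarks. Appendix~\ref{app:uni} gives the whole univariate proof, and Appendix~\ref{app:multi} gives the multivariate one.

\section{Main results}
\label{sec:main}

\subsection{Results for the univariate case}

\begin{theorem}
\label{thm:uni}
Let $d=1$, $\delta\in(0,1)$ and $n\ge900L$. With probability at least $1-\delta$, we have $a\ge0.9$, and for every initialization $|\theta_0|<\sqrt a$ the EM iterates satisfy
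\begin{equation}
\label{eq:rate}
|\theta_t-\theta^*|\le C\max\Big\{t^{-1/6},\ \Big(\frac Ln\Big)^{1/8}\Big\}
\qquad\text{for all } t\ge1.
\end{equation}
\end{theorem}

\noindent See Appendix~\ref{app:thm} for the proof.

After $(n/L)^{3/4}$ steps, the location error is therefore $O((L/n)^{1/8})$. On the same event $|a-1|\le3\sqrt{L/n}$, so the scale error $|\sigma_t^2-1|\le|a-1|+\theta_t^2$ is then $O((L/n)^{1/4})$. The main theorem of~\cite{Sharp} is a special case of Theorem~\ref{thm:uni}.

\begin{corollary}[Theorem~1 of~\cite{Sharp}]
\label{cor:source}
Let $d=1$, $\delta\in(0,1)$, $\beta\in(0,1/8]$ and $n\ge c_0\log\frac{\log(1/\beta)}{\delta}$. With probability at least $1-\delta$, every EM sequence with $|\theta_0|\le1/10$ satisfies
\[
|\theta_t-\theta^*|\le\frac{c_1}{n^{1/8-\beta}}\,
\log^{5/4}\Big(\frac{10n\log(8/\beta)}{\delta}\Big)
\qquad\text{for all } t\ge n^{3/4-6\beta}\log n\,\log\frac1\beta .
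\]
\end{corollary}

\begin{proof}
Take $c_0=2700$. Since $\log(1/\beta)>2$, we have $n\ge2700\log(2/\delta)\ge900L$. So Theorem~\ref{thm:uni} applies, and on its event $1/10<\sqrt a$. For the stated $t$ we have $t^{-1/6}\le n^{-1/8+\beta}$. Finally, $1\le L\le\log(10n\log(8/\beta)/\delta)$.
\end{proof}

The statement in~\cite{Sharp} also assumes $|\theta_0|\ge cn^{-1/12+\beta}$, which is not needed here.

\subsection{Results for the multivariate case}

\begin{theorem}
\label{thm:multi}
Let $d\ge2$, $\delta\in(0,1)$ and $n\ge C_0(d+L)$. With probability at least $1-\delta$, every EM sequence with $\|\theta_0\|\le1/8$ satisfies
\[
\|\theta_t-\theta^*\|\le C\max\Big\{t^{-1/2},\ \Big(\frac{d+L}{n}\Big)^{1/4}\Big\}
\qquad\text{for all } t\ge1.
\]
\end{theorem}

\noindent See Appendix~\ref{app:multi} for the proof.

For fixed $\delta$, this gives an error of order $(d/n)^{1/4}$ after $(n/d)^{1/2}$ steps. These are the rates of~\cite[Theorem~2]{Sharp}, with no loss in the exponent.

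\section{Analysis of EM}
\label{sec:analysis}

In this section $d=1$.

\subsection{Proof outline}

The data enter the proof through three numbers. The first two are $a=\E_nX^2$ and $b=\E_n|X|$. The third measures how far the empirical tails fall below the Gaussian tails. Let $q(x)=\Prob(|Y|>x)$, let $q_n(x)$ be the fraction of samples with $|X_i|>x$, and define
\begin{equation}
\label{eq:W}
W=\int_0^\infty x^3\,\big(q(x)-q_n(x)\big)_+\,dx .
\end{equation}
The first lemma is deterministic. It is the finite-sample form of the computation in Section~\ref{sec:example}.

\begin{lemma}
\label{lem:step}
For any data with $0<a\le2$ and any $0<\theta<\sqrt a$, with $h=\theta/(a-\theta^2)$, we have
\[
\theta-M_n(\theta)\ \ge\ \frac{2h^7}{3(1+3h^2)^4}-\Big(3|a-1|+\frac43W\Big)h^3 .
\]
\end{lemma}

\noindent See Appendix~\ref{app:step} for the proof. The second lemma controls the three numbers.

\begin{lemma}
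\label{lem:event}
Suppose that $\eps:=\sqrt{L/n}\le1/30$. With probability at least $1-\delta$,
\[
|a-1|\le3\eps,\qquad b\le0.9,\qquad W\le16\eps .
\]
\end{lemma}

\noindent See Appendix~\ref{app:event} for the proof.

Since $|M_n|\le b$, one step brings the iterates into $[-0.9,0.9]$, where $h$ is comparable to $\theta$. The first term in Lemma~\ref{lem:step} dominates the second while $|\theta|$ exceeds a multiple of $\eps^{1/4}=(L/n)^{1/8}$. During that time $\theta_t^{-6}$ grows by at least a constant at every step. Once the iterates are inside that radius, the monotonicity of $M_n$ keeps them there.

\subsection{Why one stage suffices}

In~\cite{Sharp}, the cubic bound on the sampling error comes from a ninth-order expansion and from concentration of the sample moments up to order ten. The remainder is negligible only when $|\theta|=O(n^{-1/16})$. A preliminary stage is therefore needed to reach that radius, with its own surrogate operator and its own empirical process bound. Moreover, the error bounds are stated for one ball at a time, and each stage passes through a sequence of epochs.

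Lemma~\ref{lem:step} has no remainder term and holds for all $\theta$ at once, and the event in Lemma~\ref{lem:event} does not involve $\theta$. The same inequality can thus be used at every step of the algorithm.

\section{Discussion}
\label{sec:discussion}

Both exponents in Theorem~\ref{thm:uni} come from the cubic term of $\tanh$. This term enters the sampling error linearly, giving $h^3/\sqrt n$, and it enters the drift through its square, giving $h\cdot(h^3)^2$. The leading coefficient $2/3$ in Lemma~\ref{lem:step} agrees with the Taylor expansion of the population operator in~\cite{Sharp}. We have made no attempt to optimize the constant in~\eqref{eq:rate}, and we do not revisit the minimax lower bound of~\cite{Sharp}.

The argument relies on the symmetry of the fit, which reduces EM to a monotone map of one variable. It would be interesting to know whether Bessel's inequality also describes the drift when the weights are estimated, or when there are several superfluous components.

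\appendix

\section{Proofs for the univariate case}
\label{app:uni}

We first deduce Theorem~\ref{thm:uni} from the two lemmas, and then prove the lemmas.

\subsection{Proof of Theorem~\ref{thm:uni}}
\label{app:thm}

We work on the event of Lemma~\ref{lem:event}, where $0.9\le a\le1.1$. By~\eqref{eq:M}, the map $M_n$ is odd and strictly increasing on $(-\sqrt a,\sqrt a)$, and $|M_n|\le b\le0.9<\sqrt a$. We may therefore assume that $\theta_0>0$, and then $\theta_t\in(0,0.9]$ for all $t\ge1$.

For $\theta\in(0,0.9]$ we have $\theta/1.1\le h\le\theta/0.09\le10$. So Lemma~\ref{lem:step} gives universal constants $\kappa\in(0,1)$ and $K$ such that $M_n(\theta)\le\theta-2\kappa\theta^7+K\eps\theta^3$ on this interval. With $\rho=(K\eps/\kappa)^{1/4}$, it follows that
\begin{equation}
\label{eq:drift}
0<M_n(\theta)\le\theta(1-\kappa\theta^6)\qquad\text{whenever }\rho\le\theta\le0.9 .
\end{equation}

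Fix $t\ge1$ and suppose that $\theta_t>\rho$. Then $\rho<0.9$, so $M_n(\rho)\le\rho$, and by monotonicity $M_n$ maps $[0,\rho]$ into itself. Hence $\theta_1,\dots,\theta_t$ all exceed $\rho$. For $1\le k<t$, inequality~\eqref{eq:drift} gives
\[
\theta_{k+1}^{-6}\ge\theta_k^{-6}(1-\kappa\theta_k^6)^{-6}\ge\theta_k^{-6}+6\kappa .
\]
Summing over $k$, we get $\theta_t^{-6}\ge1+6\kappa(t-1)\ge\kappa t$. Thus in all cases $\theta_t\le\max\{\rho,(\kappa t)^{-1/6}\}$, which is~\eqref{eq:rate}. \qed

\subsection{Proof of Lemma~\ref{lem:step}}
\label{app:step}

Let $T(x)=\tanh(hx)$ and $u=\E\,T(Y)^2\in(0,1)$. We use Stein's identity $\E[Yf(Y)]=\E f'(Y)$, which holds by integration by parts for smooth $f$ when $f$ and $f'$ have polynomial growth. Since $T'=h(1-T^2)$, it gives
\begin{equation}
\label{eq:first}
\E[YT(Y)]=h(1-u).
\end{equation}

\paragraph{Removing the sample:}
Let $g(x)=x\,(hx-T(x))$. The definition of $h$ says that $ha=\theta+h\theta^2$. Together with~\eqref{eq:first}, this yields
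\[
\E_n\,g(X)=\theta+h\theta^2-M_n(\theta)\qquad\text{and}\qquad\E\,g(Y)=hu .
\]
For $y\ge0$ we have $0\le y-\tanh y=\int_0^y\tanh^2w\,dw\le y^3/3$. Hence, for $x\ge0$,
\[
0\le g'(x)=\big(hx-T(x)\big)+hx\,T(x)^2\le\tfrac43h^3x^3 .
\]
As $g$ is even and $g(0)=0$, we have $\E\,g(Y)-\E_n\,g(X)=\int_0^\infty g'(x)\,(q(x)-q_n(x))\,dx\le\frac43h^3W$. Therefore
\begin{equation}
\label{eq:reduce}
\theta-M_n(\theta)\ge h\,(u-\theta^2)-\tfrac43h^3W .
\end{equation}

\paragraph{Lower bound for $u-\theta^2$:}
Applying Stein's identity to $(y^2-1)T(y)$ and then to $yT'(y)$, we find
\[
\E[(Y^3-3Y)T(Y)]=\E[(Y^2-1)T'(Y)]=\E[YT''(Y)]
=-2h^2\,\E\,\frac{Y\sinh(hY)}{\cosh^3(hY)} .
\]
Since $y\sinh(hy)\ge hy^2$ and $\cosh y\le e^{y^2/2}$, the last expectation is at least
\[
h\,\E\big[Y^2e^{-3h^2Y^2/2}\big]=h\,(1+3h^2)^{-3/2}.
\]
The variables $Y$ and $(Y^3-3Y)/\sqrt6$ are orthonormal in $L^2$. Bessel's inequality for $T(Y)$ and equation~\eqref{eq:first} thus give
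\begin{equation}
\label{eq:bessel}
u\ge h^2(1-u)^2+R,\qquad\text{where}\quad R=\frac{2h^6}{3(1+3h^2)^3}.
\end{equation}
By the definition of $h$, the number $\theta^2$ satisfies the matching equation $\theta^2=h^2(a-\theta^2)^2$. Subtract it from~\eqref{eq:bessel} and factor the difference of squares. With $s=(1-u)+(a-\theta^2)\in(0,3)$, the result is
\[
u-\theta^2\ge R-h^2s\,\big[(u-\theta^2)+(a-1)\big].
\]
Consequently,
\[
u-\theta^2\ge\frac{R-h^2s\,(a-1)}{1+h^2s}\ge\frac{R}{1+3h^2}-3h^2|a-1| .
\]
Substituting this into~\eqref{eq:reduce} proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:event}}
\label{app:event}

\paragraph{Bounds for $a$ and $b$:}
The chi-squared bound $\Prob(|\chi_n^2-n|>2\sqrt{nL}+2L)\le2e^{-L}$ of~\cite[Lemma~1]{LM} gives $|a-1|\le2\eps+2\eps^2\le3\eps$, except with probability $2e^{-L}$.

An $\ell$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $\ell\sqrt{2L}$ with probability at most $e^{-L}$~\cite[Theorem~5.6]{BLM}. The statistic $b$ is $n^{-1/2}$-Lipschitz in the sample. Hence $b\le\sqrt{2/\pi}+\sqrt2\,\eps\le0.9$, except with probability $e^{-L}$.

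\paragraph{Bound for $W$:}
For fixed $x\ge0$, the count $nq_n(x)$ is binomial. Chernoff's bound for its lower tail~\cite[Theorem~4.5]{MU} states that $\Prob(q(x)-q_n(x)>y)\le e^{-ny^2/(2q(x))}$ for $y>0$. Put
\[
\xi(x)=e^{x^2/4}\big(q(x)-q_n(x)\big)_+ .
\]
Since $q(x)\le e^{-x^2/2}$, we have $\Prob(\xi(x)>y)\le e^{-ny^2/2}$, and so $\E\,e^{n\xi(x)^2/4}\le1+\int_1^\infty z^{-2}\,dz=2$.

Now $W/8$ is the average of $\xi$ under the probability density $\frac18x^3e^{-x^2/4}$ on $(0,\infty)$. Jensen's inequality therefore gives $\E\,e^{nW^2/256}\le2$, and Markov's inequality gives $\Prob(W>16\eps)\le2e^{-L}$.

The three failure probabilities add up to $5e^{-L}=\delta$. \qed

\section{Proof of Theorem~\ref{thm:multi}}
\label{app:multi}

In this appendix $\eps=\sqrt{(d+L)/n}$, which can be made smaller than any given universal constant by the choice of $C_0$. We use two standard facts, which hold together with probability at least $1-\delta$.
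\begin{enumerate}
\item[(i)] The sample covariance satisfies $\|\E_nXX^\top-I_d\|_{\mathrm{op}}\le C\eps$~\cite[Theorem~4.6.1]{V}. In particular, both $a$ and $\lambda=\|\E_nXX^\top\|_{\mathrm{op}}$ lie within $C\eps$ of $1$.
\item[(ii)] The empirical and true probabilities of every half-space differ by at most $C\eps$. This is the Vapnik--Chervonenkis bound~\cite[Theorem~8.3.23]{V} for a class of dimension $d+1$, combined with the bounded differences inequality~\cite[Theorem~6.2]{BLM}.
\end{enumerate}

\paragraph{A bound on $\E_n\tanh^2(h^\top X)$:}
For $y\ge0$, the inequality $\sinh y\ge y$ gives $\tanh y\ge y/\sqrt{1+y^2}$. It follows that
\[
y-\tanh y=\int_0^y\tanh^2w\,dw\ge\frac{y^3}{3(1+y^2)}
\qquad\text{and}\qquad
y+\tanh y\ge\frac{2y}{1+y^2}.
\]
Multiplying these, we obtain for all real $x$ and all $0\le\eta\le1/7$ that
\[
\tanh^2(\eta x)\le\eta^2x^2-\tfrac23\eta^4f(x),
\qquad\text{where}\quad f(x)=\frac{x^4}{(1+x^2/49)^2}.
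\]
The function $f$ is bounded and increases with $|x|$, and $\E f(Y)\ge\E[Y^4-2Y^6/49]=3-30/49>9/4$. For a unit vector $v$ and $0<y<\sup f$, the set $\{x:f(v^\top x)>y\}$ is a disjoint union of two half-spaces. Integrating (ii) over $y$ gives $\E_nf(v^\top X)\ge\E f(Y)-C\eps\ge9/4$ for all such $v$. Therefore
\begin{equation}
\label{eq:tanhsq}
\E_n\tanh^2(h^\top X)\le\lambda\|h\|^2-\tfrac32\|h\|^4
\qquad\text{whenever }\|h\|\le1/7 .
\end{equation}

\paragraph{One step:}
Let $z=\|\theta\|^2\le1/64$, so that $\|h\|^2=z/(a-z/d)^2$. Because $d\ge2$, we have $(1-z/d)^{-2}\le(1-z)^{-1}\le1+\frac54z$. By (i),
\[
z(1-C\eps)\le\|h\|^2\le z\big(1+\tfrac54z+C\eps\big)\le\tfrac1{49}.
\]
For every unit vector $w$, Cauchy--Schwarz gives $(w^\top M_n(\theta))^2\le\lambda\,\E_n\tanh^2(h^\top X)$. Combining this with~\eqref{eq:tanhsq}, we get
\[
\|M_n(\theta)\|^2\le\lambda^2\|h\|^2-\tfrac32\lambda\|h\|^4
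\le z\Big(1-\frac z4+K\eps\Big)=:F(z).
\]

\paragraph{Iteration:}
Put $\rho=8K\eps$, which we may assume is at most $1/64$. The function $F$ is increasing on $[0,1/64]$, and $F(z)\le z(1-z/8)$ on $[\rho,1/64]$. So $F$ maps each of the intervals $[0,\rho]$ and $[0,1/64]$ into itself.

Let $z_k=\|\theta_k\|^2$. If $z_t>\rho$, then $z_0,\dots,z_t$ all lie in $(\rho,1/64]$, and $1/z_{k+1}\ge1/z_k+1/8$ for $0\le k<t$. Thus in all cases $z_t\le\max\{\rho,8/t\}$, which proves the theorem. \qed

\end{document}
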